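\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2.8cm,top=3.1cm,bottom=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathcal D}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The sharp $(p,q)$-Brunn-Minkowski inequality]{On the sharp $(p,q)$-Brunn-Minkowski inequality for strongly log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40}

\begin{abstract}
We study the $(p,q)$-Brunn-Minkowski inequality of Hosle, Kolesnikov and Livshyts for even strongly log-concave measures and symmetric convex bodies containing a given ball. The recent proof of the Log-Brunn-Minkowski conjecture gives this inequality for $0\le q\le p$.

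We determine the largest admissible $q$ for every $p\geq 0$, every dimension and every radius. It is always strictly larger than $p$, and the Gaussian measure and Euclidean balls show that it cannot be improved.

We also show that the multiplicative $L_p$-Brunn-Minkowski inequality holds in this setting for a range of negative $p$. The length of our range is optimal up to an absolute factor, and this factor tends to one as the radius grows, uniformly in the dimension.

The proofs build on the moment map method of OpenAI. We use the remainder in its tensor estimate to obtain a variance inequality which contains both the local Log-Brunn-Minkowski inequality and the even Poincar\'e inequality of Cordero-Erausquin, Fradelizi and Maurey.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$, with support functions $h_K$ and $h_L$. For $p\in\R$ and $\lambda\in[0,1]$, their $L_p$-combination is
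$$\lambda K+_p(1-\lambda)L=\bigcap_{v\in\sfe}\left\{x:\ \langle x,v\rangle\le \left(\lambda h_K(v)^p+(1-\lambda)h_L(v)^p\right)^{1/p}\right\},$$
with the geometric mean when $p=0$. Given a measure $\mu$ and $q\ge0$, the \emph{$(p,q)$-inequality} is
\begin{equation}\label{pq}
\mu(\lambda K+_p(1-\lambda)L)^{\frac qn}\ge\lambda\mu(K)^{\frac qn}+(1-\lambda)\mu(L)^{\frac qn}\qquad\text{for all }\lambda\in[0,1].
\end{equation}
For $q=0$ it is read as $\mu(\lambda K+_p(1-\lambda)L)\ge\mu(K)^\lambda\mu(L)^{1-\lambda}$. It gets stronger as $p$ decreases and as $q$ increases.

The case $(0,0)$ for Lebesgue measure is the Log-Brunn-Minkowski conjecture of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. The case $(1,1)$ goes back to Gardner and Zvavitch \cite{GZ}. It was proved for the Gaussian measure by Eskenazis and Moschidis \cite{EM}, and for rotation-invariant log-concave measures by Cordero-Erausquin and Rotem \cite{CR}; see \cite{AKU} for extensions.

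Hosle, Kolesnikov and Livshyts \cite{HKL} conjectured (\ref{pq}) for all even log-concave measures and $0\le q\le p\le1$. Their main result \cite[Theorem 1.5]{HKL} concerns bodies containing $rB_2^n$ and even densities $e^{-V}$ with $\nabla^2V\ge k_1\Id$ and $\int_K\Delta V\,d\mu\le k_2n\mu(K)$. For $k_1\in[\frac1n,1]$ it gives (\ref{pq}) when
\begin{equation}\label{old}
(1-p)\frac{n+1}{r^2}+q(1+k_1)(1+k_2)\le 2k_1,
\end{equation}
and it has a variant for other $k_1$.

In September 2026, a preprint of OpenAI \cite{OAI} proved the Log-Brunn-Minkowski conjecture; see Liu, Sun and Xiong \cite{LSX} for a further development of the method. Together with Saroglou's transfer theorem \cite{Sar} and \cite[Proposition 1.4]{HKL}, this yields (\ref{pq}) for all even log-concave measures and $0\le q\le p$. For Lebesgue measure, dilates show that no other pair with $q\geq 0$ is admissible. For strongly log-concave measures one expects more. Indeed, in the Gaussian case, gains which depend on the size of the bodies were studied by Livshyts \cite{Liv} for $p=1$, and by Herscovici, Livshyts, Rotem and Volberg \cite{HLRV} and Putterman \cite{Put} for dilates.

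We find the condition which should replace (\ref{old}). For $s>0$, let
$$\kappa(s)=\frac{s^ne^{-s^2/2}}{\int_0^s t^{n-1}e^{-t^2/2}\,dt},\qquad \ell(s)=s^2-n+\kappa(s).$$
We shall see that $\kappa(s)<n$ and $\ell(s)\ge \frac{2s^2}{n+2}$.

\begin{theorem}\label{main}
Let $k,r>0$ and $R=r\sqrt k$. Let $\mu$ have density $e^{-V}$, where $V:\R^n\to(-\infty,\infty]$ is even and $V-k|x|^2/2$ is convex. Let $K$ and $L$ be symmetric convex bodies containing $rB_2^n$. Suppose that $p\ge0$, or more generally that $p\ge\min(0,n-R^2)$. Then (\ref{pq}) holds whenever
\begin{equation}\label{sharp}
0\le q\le \frac{n\,(p+\ell(R))}{\kappa(R)}.
\end{equation}
Conversely, if $p\in\R$ and $q\ge0$ violate (\ref{sharp}), then (\ref{pq}) fails for $V=k|x|^2/2$ and some pair of centered balls containing $rB_2^n$.
\end{theorem}

No upper bound on $\Delta V$ is assumed. The Log-Brunn-Minkowski inequality and the Cauchy-Schwarz argument of \cite[Section 4]{HKL} account for the term $np/\kappa(R)$. The main point of the theorem is the additional term with $\ell(R)$, which is present even for $p=0$.

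The converse part shows that the multiplicative inequality fails for $p<-\ell(R)$. Our second result shows that this threshold is asymptotically correct.

\begin{theorem}\label{negative}
Let $\mu$, $K$, $L$ and $R$ be as in Theorem \ref{main}. Then
$$\mu(\lambda K+_p(1-\lambda)L)\ge\mu(K)^\lambda\mu(L)^{1-\lambda}$$
for all $\lambda\in[0,1]$, whenever
$$p\ge-\max\left\{\ell(R)-1,\ \ (1-2R^{-2/3})\,\ell(R),\ \ 2^{-13}\,\ell(R)\right\}.$$
\end{theorem}

For the Gaussian measure we also get the exact exponent in a further range.

\begin{proposition}\label{gauss}
If $V=k|x|^2/2$, then the conclusion of Theorem \ref{main} also holds for all $p\ge1-\ell(R)$.
\end{proposition}

The following consequences can be compared directly with \cite{HKL}.

\begin{cor}\label{cor}
Consider the standard Gaussian measure and the class of symmetric convex bodies containing $rB_2^n$.
\begin{enumerate}
\item For all $p\ge0$, the inequality (\ref{pq}) holds with $q=p+\frac{2r^2}{n+2}$.
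\item Let $r^2=\frac{n+1}{2}$ and fix $p\ge0$. As $n\to\infty$, the largest admissible $q$ tends to $2p+4$. (Here (\ref{old}) gives $q=p/2$, and \cite{OAI} gives $q=p$.)
\item For the same $r$, the smallest $p$ for which the $(p,0)$-inequality holds tends to $-2$.
\end{enumerate}
\end{cor}

\begin{remark}
We expect (\ref{sharp}) to be sufficient for all $p\ge-\ell(R)$, but we have not proved this. For $-\ell(R)\le p<\min(0,n-R^2)$ we obtain only Theorem \ref{negative} and Proposition \ref{gauss}.
\end{remark}

As in \cite{KM} and \cite{HKL}, we prove local versions of the inequalities. The smoothing of slabs, the test fields in moment coordinates, their density and the tensor identity (Sections 2 and 3, Lemmas \ref{density} and \ref{tensor}) come from \cite{OAI}. We include their proofs in the form that we need, so no statement of that preprint is assumed. The new steps for Theorem \ref{main} are Lemma \ref{gain}, the resulting Proposition \ref{key}, and the comparison with the ball in Section 6. For negative $p$ we also use a Poincar\'e inequality of Cordero-Erausquin and Rotem \cite{CR}, and Proposition \ref{gauss} uses an idea of Eskenazis and Moschidis \cite{EM}.

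Section 2 introduces the local inequality, and Section 3 deduces the global one from it. Section 4 contains the variance inequality, and Section 5 collects some elementary estimates. Theorem \ref{main}, Theorem \ref{negative} and Proposition \ref{gauss} are proved in Sections 6, 7 and 8. Two technical lemmas are proved in the Appendix.

\section{Infinitesimal forms}

By scaling we assume from now on that $k=1$, so that $R=r$. We write $\kappa=\kappa(r)$ and $\ell=\ell(r)$. We may also assume that $V$ is smooth and even, and that
\begin{equation}\label{regular}
\Id\le\nabla^2V\le C\,\Id\qquad\text{for some }C<\infty.
\end{equation}
Indeed, mollified Moreau envelopes of $V-|x|^2/2$ are smooth even convex functions with bounded Hessians. They are uniformly bounded below and converge to it almost everywhere, so (\ref{pq}) passes to the limit by dominated convergence.

Fix unit vectors $v_1,\dots,v_d$ spanning $\R^n$. For $h\in[r,\infty)^d$, put
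$$y_i=\frac{\langle x,v_i\rangle}{h_i},\qquad P=P_h=\{x:\ |y_i|\le1\text{ for all }i\}\supset rB_2^n.$$
Fix a smooth even convex function $\chi:\R\to[0,\infty)$ which vanishes exactly on $[-1,1]$, and such that $\chi''$ is bounded and is nondecreasing on $[0,\infty)$. For $m\ge1$, let
$$\psi=m\chi,\qquad \Psi=V+\sum_i\psi(y_i),\qquad Z_m(h)=\int_{\R^n}e^{-\Psi}dx.$$
Then $Z_m(h)\to\mu(P_h)$ as $m\to\infty$. The symbols $\E$, $\Var$ and $\Cov$ refer to the probability measure $d\nu=Z_m(h)^{-1}e^{-\Psi}dx$. For $g\in\R^d$, set
$$\sigma_i=\E\, y_i\psi'(y_i)\ge0,\qquad f=\sum_ig_iy_i\psi'(y_i),\qquad c=\E f=\sum_ig_i\sigma_i,\qquad I=\sum_ig_i^2\sigma_i,$$
$$\DD=\sum_ig_i^2\,\E\,y_i^2\psi''(y_i)+I-\Var f.$$
We call $h(t)$ an \emph{$L_p$-path} if each $h_i(t)^p$ is affine in $t$ (for $p=0$, if each $\log h_i(t)$ is affine).

\begin{lemma}\label{derivatives}
Along an $L_p$-path, with $g_i=(\log h_i)'$, we have
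$$(\log Z_m)'=c,\qquad (\log Z_m)''=-\DD-pI.$$
\end{lemma}
\begin{proof}
Since $y_i'=-g_iy_i$ and $g_i'=-pg_i^2$, we have $\partial_t\Psi=-f$ and
$$\partial_t^2\Psi=\sum_ig_i^2\left(y_i^2\psi''(y_i)+(1+p)y_i\psi'(y_i)\right).$$
The two derivatives of $\log Z_m$ are $-\E\,\partial_t\Psi$ and $\Var(\partial_t\Psi)-\E\,\partial_t^2\Psi$.
\end{proof}

Below, $o(1)$ denotes a quantity which tends to zero as $m\to\infty$, uniformly for $(h,g)$ in compact subsets of $[r,\infty)^d\times\R^d$. The local form of (\ref{pq}) is
\begin{equation}\label{local}
\DD+pI\ge\frac qn\,c^2-o(1).
\end{equation}

\section{From local to global}

\begin{lemma}\label{global}
Fix $V$, $p\in\R$ and $q\ge0$. If (\ref{local}) holds for every finite spanning family of unit vectors, then (\ref{pq}) holds for all symmetric convex bodies $K,L\supset rB_2^n$.
\end{lemma}
\begin{proof}
Let $h(t)$ be the $L_p$-path with $h_i(0)=h_L(v_i)$ and $h_i(1)=h_K(v_i)$. It stays in $[r,\infty)^d$. Put $\alpha=q/n$ and $\Phi(Z)=Z^\alpha/\alpha$, with $\Phi=\log$ if $\alpha=0$. By Lemma \ref{derivatives}, and since $Z_m\le\mu(\R^n)$,
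$$\frac{d^2}{dt^2}\Phi(Z_m(h(t)))=Z_m^\alpha\left(\alpha c^2-\DD-pI\right)\le o(1)$$
uniformly on $[0,1]$. Hence the limit $\Phi(\mu(P_{h(t)}))$ is concave. Now let the $v_i$ run through a dense sequence in $\sfe$. The polytopes $P_{h(t)}$ decrease to $tK+_p(1-t)L$, and concavity is preserved in the limit.
\end{proof}

\section{Bochner's method in moment coordinates}

In this section $m$ and $h$ are fixed, and we prove the following estimate.

\begin{proposition}\label{key}
For every $g\in\R^d$ and every even Lipschitz function $\zeta$,
\begin{equation}\label{star}
\DD\ge2\Cov(f,\zeta)+\Var\zeta-\frac12\E|\nabla\zeta|^2.
\end{equation}
\end{proposition}

For $\zeta=0$ this is the local Log-Brunn-Minkowski inequality. For $g=0$ it is the Poincar\'e inequality for even functions from \cite{CFM}. It is essential for us that the constant $\frac12$ survives when the two are combined.

Put $H=\nabla^2\Psi$. This matrix is bounded, and $H\ge\Id$. The next lemma belongs to the theory of moment measures; see \cite{CK}, \cite{Kl}, \cite{Fa} and \cite{OAI}. A short proof is given in the Appendix.

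\begin{lemma}\label{moment}
There is a smooth even convex function $\varphi$ with $0<\nabla^2\varphi\le\Id$ such that $z\mapsto x=\nabla\varphi(z)$ is a diffeomorphism of $\R^n$ which pushes $e^{-\varphi}dz$ forward to $\nu$.
\end{lemma}

We regard $\tau=\nabla^2\varphi$ as a function of $x$, and sum over repeated coordinate indices. The symbols $\partial_i$ and $\nabla$ refer to $x$, while $D_i=\partial/\partial z_i=\tau_{ij}\partial_j$. The operators $D_i$ commute, and $\varphi_{ijk}=D_k\tau_{ij}$ is fully symmetric. Let $\delta X=\langle\nabla\Psi,X\rangle-\operatorname{div}X$ be the adjoint of $\nabla$ in $L^2(\nu)$. Integration by parts in $z$ shows that the adjoint of $D_i$ is $x_i-D_i$. Therefore
\begin{equation}\label{stein}
\delta(\tau Y)=x_iY_i-D_iY_i.
\end{equation}
For smooth compactly supported vector fields, two integrations by parts give the Bochner identities in the coordinates $x$ and $z$, respectively:
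\begin{align}
\E\,\delta X\,\delta X'&=\E\left[\langle HX,X'\rangle+\partial_kX_j\,\partial_jX'_k\right],\label{bx}\\
\E\,\delta(\tau Y)\,\delta(\tau Y')&=\E\left[\langle \tau Y,Y'\rangle+D_kY_j\,D_jY'_k\right].\label{bz}
\end{align}

Let $Au=\delta(\tau\nabla u)=\langle x,\nabla u\rangle-\tr(\tau\nabla^2u)$. For $u\in C_c^\infty(\R^n)$, define
$$B=\nabla^2u,\qquad N=\tau B,\qquad M=\tau B\tau,\qquad Q=\tau B\tau B\tau\ge0,\qquad W_i=\delta(Me_i).$$
Since $N_{ij}=D_i\partial_ju$ and $D_ix_j=\tau_{ij}$, formula (\ref{stein}) gives
\begin{equation}\label{gradient}
W_i=x_jD_i\partial_ju-D_jD_i\partial_ju=D_i(Au-u).
\end{equation}
Consequently,
\begin{equation}\label{hess}
\delta W=A(A-1)u,\qquad \E\,Au\,(Au-u)=\E\langle\nabla u,W\rangle=\E\tr(BM)=\E\tr N^2.
\end{equation}

\begin{lemma}[\cite{OAI}]\label{density}
The functions $\delta W$, for even $u\in C_c^\infty(\R^n)$, are dense among the even functions of mean zero in $L^2(\nu)$.
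\end{lemma}

This is also proved in the Appendix. The same density statement for the functions $\delta\nabla u$ is classical \cite{CFM}.

Next, consider the tensor
$$S_{ijk}=\partial_kB_{ij}+\tfrac12\left(\tau^{-1}(\partial_k\tau)B+B(\partial_k\tau)\tau^{-1}\right)_{ij},\qquad |S|^2=\tau_{ii'}\tau_{jj'}\tau_{kk'}S_{ijk}S_{i'j'k'}.$$
Given a point, we can make a constant linear change of $x$, and the dual change of $z$, so that $\tau=\Id$ and $B=\operatorname{diag}(b_1,\dots,b_n)$ at that point. We call such coordinates \emph{adapted}. In them, with $u_{ijk}=\partial_i\partial_j\partial_ku$ and no summation, we have $D_k=\partial_k$ at the point and
\begin{equation}\label{adapted}
\begin{gathered}
\partial_kN_{ij}=u_{ijk}+b_j\varphi_{ijk},\qquad \partial_kM_{ij}=u_{ijk}+(b_i+b_j)\varphi_{ijk},\\
S_{ijk}=u_{ijk}+\tfrac12(b_i+b_j)\varphi_{ijk}.
\end{gathered}
\end{equation}

The following is the tensor estimate of \cite{OAI}, with part of the remainder kept.

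\begin{lemma}\label{tensor}
$\E(\delta W)^2\ge\E\left[\langle HW,W\rangle+\tr(HQ)+2|S|^2\right].$
\end{lemma}
\begin{proof}
Let $\nabla W=(\partial_jW_i)_{i,j}$. We have $\E\tr(\nabla W\,N)=\E\,\delta(Me_i)\,\delta(Ne_i)$. Computing this once by (\ref{bz}) and once by (\ref{bx}), we get
$$\E\tr(\nabla W\,N)=\E\left[\tr N^2+J_1\right]=\E\left[\tr(HQ)+J_2\right],$$
where $J_1=D_kN_{ij}\,D_jB_{ki}$ and $J_2=\partial_kM_{ji}\,\partial_jN_{ki}$. These two scalars and $|S|^2$ are invariant under linear changes of coordinates. In adapted coordinates, (\ref{adapted}) and symmetrization in $i,j$ give
\begin{align*}
J_1&=\sum_{i,j,k}(u_{ijk}+b_j\varphi_{ijk})u_{ijk}=\sum_{i,j,k}u_{ijk}S_{ijk},\\
J_2&=\sum_{i,j,k}\left(u_{ijk}+(b_i+b_j)\varphi_{ijk}\right)(u_{ijk}+b_i\varphi_{ijk})=\sum_{i,j,k}\left(u_{ijk}+(b_i+b_j)\varphi_{ijk}\right)S_{ijk}.
\end{align*}
Thus $J_1+J_2=2|S|^2$, and therefore
$$\E\tr\left((\nabla W)^2\right)=\E\left[\tr\left((\nabla W-N)^2\right)+\tr(HQ)+2|S|^2\right].$$
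By (\ref{gradient}), the matrix $(\nabla W-N)\tau=\left(D_iD_j(Au-u)\right)_{i,j}-M$ is symmetric. So $\nabla W-N$ has real eigenvalues, and the first term on the right is nonnegative. It remains to apply (\ref{bx}) with $X=X'=W$.
\end{proof}

We now show that the remainder allows us to trade $\tr Q$ for a second copy of $|W|^2$.

\begin{lemma}\label{gain}
$\E|W|^2\le\E\left[\tr Q+|S|^2\right].$
\end{lemma}
\begin{proof}
Since $W_k=\delta(\tau N^Te_k)$, identity (\ref{bz}) gives
$$\E|W|^2=\E\left[\tr Q+D_iN_{kj}\,D_jN_{ki}\right].$$
In the last term, the contractions in $i$ and $j$ are invariant, while the contraction in $k$ uses the Euclidean scalar product. Adapted coordinates $x'$ are given by $x=\tau^{1/2}Ox'$, where $O$ is orthogonal and $\tau$ is frozen at the point. In them the Euclidean scalar product has matrix $G=O^T\tau O$, and $0<G\le\Id$ by Lemma \ref{moment}. By (\ref{adapted}), the last term equals
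$$\sum_{i,j,k,l}G_{kl}(u_{ijk}+b_j\varphi_{ijk})(u_{ijl}+b_i\varphi_{ijl})=\sum_{i,j,k,l}G_{kl}\Big(S_{ijk}S_{ijl}-\frac{(b_i-b_j)^2}{4}\varphi_{ijk}\varphi_{ijl}\Big),$$
which is at most $|S|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $1\le i\le d$, let $U_i=\psi(y_i)$ and $H_i=\nabla^2U_i\ge0$. Since $H\ge\Id+\sum_iH_i$, Lemmas \ref{tensor} and \ref{gain} give
\begin{equation}\label{energy}
\E(\delta W)^2\ge\sum_i\E\left[\langle H_iW,W\rangle+\tr(H_iQ)\right]+2\E|W|^2.
\end{equation}
We have $f=\sum_ig_i\langle x,\nabla U_i\rangle$ and $\E\langle\nabla U_i,W\rangle=\E\tr(H_iM)$. Hence
$$\E(f+\zeta)\,\delta W=\sum_ig_i\,\E\left[\langle H_ix,W\rangle+\tr(H_iM)\right]+\E\langle\nabla\zeta,W\rangle.$$
For each $i$ we use the pointwise bounds
$$2g_i\langle H_ix,W\rangle\le g_i^2\langle H_ix,x\rangle+\langle H_iW,W\rangle,\qquad 2g_i\tr(H_iM)\le g_i^2\tr(H_i\tau)+\tr(H_iQ).$$
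The second one holds because $(M-g_i\tau)\tau^{-1}(M-g_i\tau)\ge0$. We also use $2\langle\nabla\zeta,W\rangle\le\frac12|\nabla\zeta|^2+2|W|^2$. Note that $\langle H_ix,x\rangle=y_i^2\psi''(y_i)$. Moreover $\E AU_i=0$, as $\tau$ and $H_i$ are bounded, and so $\E\tr(H_i\tau)=\E\langle x,\nabla U_i\rangle=\sigma_i$. In view of (\ref{energy}), we obtain
$$2\E(f+\zeta)\,\delta W-\E(\delta W)^2\le\sum_ig_i^2\,\E\,y_i^2\psi''(y_i)+I+\frac12\E|\nabla\zeta|^2.$$
By Lemma \ref{density}, the supremum of the left side over even $u$ is $\Var(f+\zeta)$. This is (\ref{star}).
\end{proof}

\section{Preparatory estimates}

Let $\pi_s$ be the probability measure on $[0,s]$ with density proportional to $w^{n-1}e^{-w^2/2}$.

\begin{lemma}\label{ball}
For all $s>0$,
\begin{equation}\label{moments}
\int w^2d\pi_s=n-\kappa(s)=s^2-\ell(s),\qquad 2\int w^2d\pi_s-\Var_{\pi_s}(w^2)=\ell(s)\kappa(s),
\end{equation}
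\begin{equation}\label{ode}
s\kappa'(s)=-\ell(s)\kappa(s),\qquad s\ell'(s)=2s^2+(s^2-n)\ell(s)-\ell(s)^2.
\end{equation}
Moreover, $\kappa(s)$ is decreasing and less than $n$, the ratio $\ell(s)/s^2$ is nondecreasing with values in $[\frac2{n+2},1]$, and $n\ell(s)\le2s^2+s^4$. Finally, if $n\to\infty$ and $s^2/n\to a\in(0,1)$, then $\ell(s)\to\frac{2a}{1-a}$ and $\kappa(s)/n\to1-a$.
\end{lemma}
\begin{proof}
Integration by parts gives $\int\left((n-w^2)F+wF'\right)d\pi_s=\kappa(s)F(s)$. The choices $F=1$ and $F=w^2$ yield (\ref{moments}), and hence $\kappa(s)<n$ and $0<\ell(s)<s^2$. Differentiating the definition of $\kappa$ gives (\ref{ode}).

By (\ref{moments}), $\ell(s)\kappa(s)\le2(s^2-\ell(s))$. Therefore $s\ell'(s)=2s^2-\ell(s)\kappa(s)\ge2\ell(s)$, so $\ell(s)/s^2$ is nondecreasing. Its limit at zero is $1-\frac{n}{n+2}$. Also $n\ell(s)\le\ell(s)(\kappa(s)+s^2)\le2s^2+s^4$.

For the last claim, the variable $t=n\log(s/w)\geq 0$ has density proportional to $\exp\left(-t+\frac{s^2}{2}(1-e^{-2t/n})\right)$. This function is at most $e^{-(1-s^2/n)t}$ and tends to $e^{-(1-a)t}$. As $\ell(s)$ is the mean of $s^2(1-e^{-2t/n})$, dominated convergence applies.
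\end{proof}

\begin{lemma}\label{rays}
We have $\sum_i\sigma_i\le\kappa$, and hence $|c|\le\kappa\max_i|g_i|$ and $I\ge c^2/\kappa$. Furthermore,
\begin{equation}\label{concave}
\DD+(n-r^2)I\ge c^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $T_1,\dots,T_d\ge1$ be independent random variables with $\mathbb P(T_i\ge y)=e^{-\psi(y)}$ for $y\ge0$. In polar coordinates, $Z_m(h)$ is the expectation over the $T_i$ of
$$\int_{\sfe}G_\xi(\rho(\xi))\,d\xi,\qquad\text{where}\quad G_\xi(\rho)=\int_0^\rho t^{n-1}e^{-V(t\xi)}dt,\quad \rho(\xi)=\min_i\frac{T_ih_i}{|\langle\xi,v_i\rangle|}\ge r.$$
The function $V(t\xi)-t^2/2$ is nondecreasing for $t\ge0$. So $\rho G_\xi'(\rho)/G_\xi(\rho)\le\kappa(\rho)\le\kappa$ for $\rho\ge r$. It follows that $Z_m(th)\le t^\kappa Z_m(h)$ for $t\ge1$, and differentiation at $t=1$ gives $\sum_i\sigma_i\le\kappa$. The bound on $I$ is the Cauchy-Schwarz inequality.

Let $p_0=n-r^2$. As a function of $\rho^{p_0}/p_0$ (of $\log\rho$, if $p_0=0$), $G_\xi$ has derivative $\rho^{r^2}e^{-V(\rho\xi)}$, which is positive and nonincreasing for $\rho\ge r$. Along an $L_{p_0}$-path in $[r,\infty)^d$, the quantity $\rho(\xi)^{p_0}/p_0$ is a minimum of affine functions. Hence $Z_m$ is concave along such a path. Lemma \ref{derivatives} gives (\ref{concave}) for $h\in(r,\infty)^d$, and the general case follows by continuity.
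\end{proof}

\begin{lemma}\label{errors}
We have $\nu(\R^n\setminus P)=o(1)$ and $\E\,\mathbf 1_{\R^n\setminus2P}\,y_i\psi'(y_i)=o(1)$. For any fixed $\theta,C_0>0$ and any $F\in L^2(\nu)$,
\begin{equation}\label{absorb}
\theta\,\E\,\psi''(y_i)F^2-C_0\,\E\,y_i^2|\psi'(y_i)F|\ge-o(1),
\end{equation}
where the error depends only on $\theta$, $C_0$, $m$ and the law of $y_i$.
\end{lemma}
\begin{proof}
We have $Z_m\ge\mu(rB_2^n)$ and $V\ge V(0)+|x|^2/2$. So the density of $y_i$ is at most $Ce^{-\psi}$, locally uniformly in $h$, and the first claim follows. The second quantity is at most $Cme^{-m\chi(2)}$. Finally, $|\psi'(y)|\le(|y|-1)\psi''(y)$ for $|y|\ge1$. Minimizing over $F$ pointwise, we see that the left side of (\ref{absorb}) is at least $-C_0^2/(4\theta)$ times
$$\E\,y_i^4(|y_i|-1)|\psi'(y_i)|\le 2C\int_1^\infty y^4(y-1)\psi'e^{-\psi}dy=2C\int_1^\infty(5y^4-4y^3)e^{-m\chi}dy=o(1).\qedhere$$
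\end{proof}

\section{Proof of Theorem \ref{main}.}

By Lemma \ref{global}, the direct part will follow from
\begin{equation}\label{goal}
\DD+pI\ge\frac{p+\ell}{\kappa}\,c^2-o(1).
\end{equation}
Since $I\ge c^2/\kappa$, if (\ref{goal}) holds for one value of $p$, then it holds for all larger values. For $p=n-r^2$ we have $p+\ell=\kappa$, and (\ref{goal}) is the elementary inequality (\ref{concave}). This settles the case $r^2\ge n$. It remains to prove (\ref{goal}) for $p=0$ and $r^2<n$. In this case $\ell<\kappa$.

Let $\|\cdot\|_P$ be the norm with unit ball $P$, and put
$$w(x)=r\min(\|x\|_P,1).$$
Since $rB_2^n\subset P$, we have $|\nabla w|\le1$ almost everywhere. The function $f$ vanishes on $P$, while $w=r$ outside $P$. Thus $\Cov(f,w^2)=c\,(r^2-\E w^2)$. Proposition \ref{key} with $\zeta=\frac c\kappa w^2$ gives
\begin{equation}\label{tested}
\DD\ge\frac{c^2}{\kappa^2}\left[2\kappa(r^2-\E w^2)+\Var(w^2)-2\E w^2\right].
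\end{equation}
The bracket is a functional $\mathcal B$ of the law of $w$, and it is concave under mixtures because the variance is. Let $\pi$ be the law of $w$ under the normalized restriction of $\mu$ to $P$. This restriction is $\nu$ conditioned on $P$, so by Lemma \ref{errors} the bracket equals $\mathcal B(\pi)+o(1)$.

Let $\rho_P\ge r$ be the radial function of $P$. In polar coordinates, the density of $\pi$ on $[0,r]$ is proportional to
$$w^{n-1}\int_{\sfe}\rho_P(\xi)^n\exp\left(-V\Big(\frac{\rho_P(\xi)}{r}\,w\,\xi\Big)\right)d\xi.$$
For each $a\ge1$, the function $V(aw\xi)-w^2/2$ is nondecreasing in $w\geq 0$. So this density is $w^{n-1}e^{-w^2/2}$ times a nonincreasing function. In other words, $\pi$ is a mixture of the measures $\pi_s$ with $0<s\le r$. For such $s$, Lemma \ref{ball} gives $\ell(s)\le\ell$, $\kappa(s)\ge\kappa$, and
$$\mathcal B(\pi_s)=2\kappa\left(\ell+\kappa(s)-\kappa\right)-\ell(s)\kappa(s)\ge\ell\kappa+(2\kappa-\ell)(\kappa(s)-\kappa)\ge\ell\kappa.$$
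Hence $\mathcal B(\pi)\ge\ell\kappa$. By (\ref{tested}), $\DD\ge\frac\ell\kappa c^2-o(1)$, which is (\ref{goal}) for $p=0$.

For the converse, let $V=|x|^2/2$, and let $s(t)$ be a nonconstant $L_p$-path of radii. Put $g=(\log s)'$ and $Z(t)=\mu(s(t)B_2^n)$. By (\ref{ode}),
$$(\log Z)''+\frac qn\left((\log Z)'\right)^2=g^2\kappa(s)\left(\frac qn\kappa(s)-\ell(s)-p\right).$$
If (\ref{sharp}) is violated, this is positive for $s\in[r,r+\varepsilon]$ and small $\varepsilon>0$. Then $Z^{q/n}$ (or $\log Z$, if $q=0$) is strictly convex, and (\ref{pq}) fails for the balls of radii $r$ and $r+\varepsilon$. $\square$

\section{Proof of Theorem \ref{negative}.}

We must now bound $\DD$ from below by a multiple of $I$, rather than of $c^2$. Write $\rho=|x|$, and let $\partial_\rho$ be the radial derivative. The next inequality is contained in the proof in \cite{CR}, and is recorded in this form in \cite{CLR}.

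\begin{lemma}[Cordero-Erausquin, Rotem]\label{odd}
For every smooth odd function $F$ with bounded gradient,
$$\E|\nabla F|^2\ge\E F^2+\E\,\rho^2\left(\partial_\rho(F/\rho)\right)^2.$$
\end{lemma}
\begin{proof}
Let $a=F/\rho$ and $\Psi_0=\Psi-\rho^2/2$. The infinitesimal form of the log-concavity of $e^{-\Psi_0}dx$ at a centered ball \cite{KM2} states, for odd $F$, that
$$\int_{\rho\,\sfe}|\nabla_{\rm tan}F|^2e^{-\Psi_0}\ge\int_{\rho\,\sfe}\left(n-1-\langle x,\nabla\Psi_0\rangle\right)a^2e^{-\Psi_0}.$$
Also $(\partial_\rho F)^2=a^2+\rho\,\partial_\rho(a^2)+\rho^2(\partial_\rho a)^2$, and integration by parts gives $\E\,\rho\,\partial_\rho(a^2)=\E(\rho^2+\langle x,\nabla\Psi_0\rangle-n)a^2$. Adding the tangential and radial parts proves the lemma.
\end{proof}

\begin{proposition}\label{riccati}
Fix $\theta\in(0,1]$ and $\beta\ge0$. Let $\omega\ge0$ be a locally Lipschitz function on $[0,\infty)$ such that, almost everywhere,
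\begin{equation}\label{sub}
\rho\,\omega'\le2\rho^2+(\rho^2-n)\omega-\frac{\omega^2}{\theta}.
\end{equation}
Suppose that $\omega(|x|)\ge\beta|x|^2$ for all $x\in2P$ with $|x|\ge r$. Then
$$\DD\ge(\beta r^2-\theta)I-o(1),$$
where the error depends only on $\theta,\beta,r,m,g$ and the joint law of the $y_i$.
\end{proposition}
\begin{proof}
Let $u\in C_c^\infty(\R^n)$ be even, and set
$$Y=\nabla u,\qquad \varepsilon^2=\E(f-c-\delta Y)^2,\qquad F_i=\frac{\langle Y,v_i\rangle}{h_i}-g_iy_i,\qquad \mathcal R=\E\,\rho^2|\partial_\rho(Y/\rho)|^2.$$
As noted after Lemma \ref{density}, $\varepsilon$ can be made arbitrarily small. The $o(1)$ terms below do not depend on $u$.

Proposition \ref{key} with $\zeta=2u$, together with $\Cov(f,u)\ge\E|Y|^2-\varepsilon\sqrt{\Var u}$, gives
\begin{equation}\label{first}
\DD+\varepsilon^2\ge2\E|Y|^2.
\end{equation}
On the other hand, $\Var f=2\E\langle\nabla f,Y\rangle-\E(\delta Y)^2+\varepsilon^2$. Here
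$$\langle\nabla f,Y\rangle=\sum_ig_i\left(y_i\psi''(y_i)+\psi'(y_i)\right)(g_iy_i+F_i),$$
and by (\ref{bx}), with the Hilbert-Schmidt norm,
$$\E(\delta Y)^2\ge\E\|\nabla^2u\|^2+\E|Y|^2+\sum_i\E\,\psi''(y_i)(g_iy_i+F_i)^2.$$
Substituting this in the definition of $\DD$, we get
\begin{equation}\label{second}
\DD+I+\varepsilon^2\ge\E\|\nabla^2u\|^2+\E|Y|^2+\sum_i\E\left[\psi''(y_i)F_i^2-2g_i\psi'(y_i)F_i\right].
\end{equation}
Lemma \ref{odd}, applied to the coordinates of $Y$, gives $\E\|\nabla^2u\|^2\ge\E|Y|^2+\mathcal R$. Adding (\ref{first}) and (\ref{second}) with weights $1-\theta$ and $\theta$, we obtain
\begin{equation}\label{mix}
\DD+\theta I+\varepsilon^2\ge2\E|Y|^2+\theta\mathcal R+\theta\sum_i\E\left[\psi''(y_i)F_i^2-2g_i\psi'(y_i)F_i\right].
\end{equation}

Let $a=Y/\rho$. We have $\theta\rho^2|\partial_\rho a|^2\ge\omega\rho\,\partial_\rho|a|^2-\omega^2|a|^2/\theta$. Integrating by parts along rays, we find
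$$2\E|Y|^2+\theta\mathcal R\ge\E\Big[2\rho^2+(\langle x,\nabla\Psi\rangle-n)\omega-\rho\,\omega'-\frac{\omega^2}\theta\Big]|a|^2\ge\sum_i\E\,\omega|a|^2y_i\psi'(y_i).$$
In the last step we used (\ref{sub}) and $\langle x,\nabla\Psi\rangle\ge\rho^2+\sum_iy_i\psi'(y_i)$. Where $\psi'(y_i)\ne0$, we have $|y_i|>1$ and hence $\rho>r$. If in addition $x\in2P$, then
$$\omega|a|^2\ge\beta|Y|^2\ge\beta r^2(g_iy_i+F_i)^2\ge\beta r^2\left(g_i^2-2|g_iy_iF_i|\right).$$
Thus the right side of (\ref{mix}) is at least
$$\beta r^2\sum_ig_i^2\,\E\,\mathbf 1_{2P}\,y_i\psi'(y_i)+\sum_i\E\left[\theta\psi''(y_i)F_i^2-2(\beta r^2+\theta)|g_i|\,y_i^2|\psi'(y_i)F_i|\right].$$
By Lemma \ref{errors}, this is at least $\beta r^2I-o(1)$. Now let $\varepsilon\to0$.
\end{proof}

By Lemma \ref{global}, an estimate $\DD\ge\Lambda I-o(1)$ implies the $(p,0)$-inequality for all $p\ge-\Lambda$. We obtain the three values of $\Lambda$ in the theorem from three choices of $\omega$.

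\medskip\noindent\textbf{The bound $\ell-1$.} Take $\theta=1$, $\omega(\rho)=\ell(\rho)$ and $\beta=\ell/r^2$. By Lemma \ref{ball}, (\ref{sub}) holds with equality, and $\omega\ge\beta\rho^2$ for $\rho\ge r$. This gives $\Lambda=\ell-1$.

\medskip\noindent\textbf{The bound $(1-2r^{-2/3})\ell$.} Let $\eta=r^{-2/3}$. We may assume that $\eta<\frac12$, since $\DD\ge0$. We may also assume that $\eta\ell\le1$, since otherwise the previous bound is better. Take
$$\theta=\eta\ell,\qquad \beta=\frac{(1-\eta)\ell}{r^2},\qquad \omega(\rho)=\begin{cases}(1-\eta)\ell(\rho),&\rho\le r,\\ \beta\rho^2,&\rho\ge r.\end{cases}$$
For $\rho\le r$, by Lemma \ref{ball}, the right side of (\ref{sub}) minus the left side is
$$2\eta\rho^2+(1-\eta)\ell(\rho)^2-\frac{(1-\eta)^2\ell(\rho)^2}{\theta}\ge\rho^2\Big(2\eta-\frac{\ell^2}{r^2\theta}\Big)\ge\rho^2\Big(2\eta-\frac1{r^2\eta^2}\Big)=\eta\rho^2.$$
For $\rho\ge r$, condition (\ref{sub}) reads
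$$(n+2)\beta\le2+\beta\rho^2(1-\beta/\theta).$$
This holds at $\rho=r$, because (\ref{sub}) holds there for the left derivative, and $r\omega'(r-)\ge2\omega(r)=r\omega'(r+)$. It then holds for all $\rho\ge r$, because $\beta\le\ell/r^2\le\theta$. This gives $\Lambda=(1-2\eta)\ell$.

\medskip\noindent\textbf{The bound $2^{-13}\ell$.} For $r\ge8$ this follows from the previous bound, so let $r<8$. We first change coordinates so that $P$ becomes bounded in terms of $n$ and $r$. By John's theorem there is a positive definite $\Sigma$ with $\Sigma^{1/2}B_2^n\subset P\subset\sqrt n\,\Sigma^{1/2}B_2^n$. Let $T=(\Id+r^{-2}\Sigma)^{1/2}$ and $r_0=r/\sqrt2$. The squared support function of $r_0TB_2^n$ is the average of those of $rB_2^n$ and $\Sigma^{1/2}B_2^n$. Hence
$$r_0B_2^n\subset T^{-1}P\subset\sqrt{2n}\,r_0B_2^n.$$
Since $T\ge\Id$, the function $V\circ T$ satisfies (\ref{regular}). The substitution $x\mapsto Tx$ does not change $\DD$, $I$ or the joint law of the $y_i$. We may therefore apply Proposition \ref{riccati} to $V\circ T$, $T^{-1}P$ and $r_0$, with
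$$\beta=\frac1{16n},\qquad\theta=\frac{\beta r_0^2}2=\frac{r^2}{64n}\le1,\qquad\omega(\rho)=\beta\min(\rho^2,8nr_0^2).$$
Here $\omega^2/\theta\le\rho^2$ and $\rho\,\omega'+n\omega\le(n+2)\beta\rho^2\le\rho^2$, so (\ref{sub}) holds. This gives $\Lambda=r^2/(64n)$. By Lemma \ref{ball}, $\ell\le66r^2/n$, and so $\Lambda\ge2^{-13}\ell$. $\square$

\medskip

Corollary \ref{cor} follows from Theorems \ref{main} and \ref{negative} and Lemma \ref{ball}, with $a=\frac12$ in parts (2) and (3).

\section{Proof of Proposition \ref{gauss}.}

Let $V=|x|^2/2$. We repeat the proof of Proposition \ref{riccati} with $\theta=1$, $\omega(\rho)=\ell(\rho)$ and $\beta=\ell/r^2$. Following \cite{EM}, we apply Lemma \ref{odd} to the coordinates of $Y-tx$ instead of $Y$, where $t=c/\kappa$. This does not change $\mathcal R$, so
$$\E\|\nabla^2u\|^2-2t\,\E\Delta u+nt^2\ge\E|Y-tx|^2+\mathcal R.$$
Integration by parts and Lemma \ref{rays} give
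$$\E\Delta u=\E\langle x,Y\rangle+c+\sum_i\E\,\psi'(y_i)F_i,\qquad n-\E|x|^2=\sum_i\sigma_i\le\kappa.$$
Therefore
$$\E\|\nabla^2u\|^2\ge\E|Y|^2+\mathcal R+\frac{c^2}\kappa+2t\sum_i\E\,\psi'(y_i)F_i.$$
We insert this in (\ref{second}). Since $|t|\le\max_i|g_i|$, the last sum is absorbed by (\ref{absorb}) together with the other terms linear in $F_i$. The rest of the argument is unchanged, and yields
$$\DD+I\ge\ell I+\frac{c^2}{\kappa}-o(1).$$
This is (\ref{goal}) for $p=1-\ell$, and hence (\ref{goal}) holds for all $p\ge1-\ell$. Lemma \ref{global} completes the proof. $\square$

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{moment}]
We use Caffarelli's contraction theorem \cite{Caf}: if $a|x|^2/2-U_1$ and $U_2-b|x|^2/2$ are convex, with $a,b>0$, then the Brenier map from the probability density $e^{-U_1}$ to the probability density $e^{-U_2}$ is $\sqrt{a/b}$-Lipschitz.

Choose $C$ with $\Id\le H\le C\,\Id$. Let $\mathcal K$ be the set of even functions $\varphi$ with $\varphi(0)=0$ such that $\varphi-|z|^2/(2C)$ and $|z|^2/2-\varphi$ are convex. This set is convex, and it is compact for locally uniform convergence. For $\varphi\in\mathcal K$, let $\nabla\hat\varphi$ be the Brenier map from the normalized measure $e^{-\varphi}dz$ to $\nu$, with $\hat\varphi(0)=0$. By uniqueness, $\hat\varphi$ is even. By the contraction theorem, $\nabla\hat\varphi$ is $1$-Lipschitz and its inverse is $C$-Lipschitz. Hence $\hat\varphi\in\mathcal K$.

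The map $\varphi\mapsto\hat\varphi$ is continuous, by the compactness of $\mathcal K$ and the uniqueness of the Brenier map. The Schauder-Tychonoff theorem provides a fixed point $\varphi$, to which we add a constant so that $\int e^{-\varphi}=1$. It is uniformly convex and solves
$$\det\nabla^2\varphi=Z_m(h)\exp\left(\Psi(\nabla\varphi)-\varphi\right)$$
in the sense of Alexandrov. The right side is positive and locally Lipschitz. By \cite{Caf2}, $\varphi$ is locally $C^{2,\alpha}$, and Schauder estimates then show that it is smooth.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
We follow \cite{OAI}. Write $\Gamma(F,G)=\langle\tau\nabla F,\nabla G\rangle$ and $\Gamma(F)=\Gamma(F,F)$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. For smooth $F$ and $\xi\in C_c^\infty(\R^n)$, integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}\label{cacc}
\E\,\xi^2\Gamma(F)\le2\E\,\xi^2F\,AF+4\E F^2\Gamma(\xi).
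\end{equation}
Let $\eta_j(x)=\eta_1(x/j)$, where $0\le\eta_1\le1$ is smooth, compactly supported and equal to $1$ on $B_2^n$. Since $\tau\le\Id$, we have $\Gamma(\eta_j)\le C/j^2$ and $|A\eta_j|\le C\,\mathbf 1_{\{|x|\ge j\}}$.

Let $F\in L^2(\nu)$ be even, of mean zero, and orthogonal to $A(A-1)u$ for all even $u\in C_c^\infty(\R^n)$. We must show that $F=0$. By parity the orthogonality holds for all $u\in C_c^\infty(\R^n)$. By elliptic regularity $F$ is smooth, and $G=(A-1)F$ satisfies $AG=0$. Then
$$\|\eta_j^2G\|^2=\E F\,(A-1)(\eta_j^4G)=\E F\left[G\,A(\eta_j^4)-2\Gamma(\eta_j^4,G)-\eta_j^4G\right]\le C\|F\|\,\|\eta_j^2G\|,$$
where we used (\ref{cacc}) for $G$ with $\xi=\eta_j^3$. Thus $G\in L^2(\nu)$. Now (\ref{cacc}) with $\xi=\eta_j$ shows that $G$ is constant. This constant is zero, because $\E\,G\eta_j=\E F(A\eta_j-\eta_j)\to-\E F=0$.

So $AF=F$, and $\E\Gamma(F)<\infty$ by (\ref{cacc}). For $u_j=\eta_jF$ we get
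$$(A-1)u_j=F\,A\eta_j-2\Gamma(\eta_j,F)\to0\quad\text{in }L^2(\nu).$$
By (\ref{hess}), $\E\tr\left((\tau\nabla^2u_j)^2\right)\to0$, and hence $F$ is affine. An even affine function of mean zero vanishes.
\end{proof}

\end{document}
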